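\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Fin}{\mathsf{Fin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Fans and words of bounded length]{Fans and the $k$-space property of\\ the sets of words of bounded length\\ in free topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free topological group, $k$-space, Ascoli space, fan, strong fan, metrizable space, bounding number.}
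\subjclass[2020]{Primary 22A05; 54D50; 54H11; Secondary 03E17; 54D55; 54E35}

\begin{abstract}
Let $F_n(X)$ be the set of words of length $\le n$ in the free topological group of a space $X$. For every $n$ we characterize the metrizable spaces $X$ such that $F_n(X)$ is a $k$-space, settling the open cases $4\le n\le 7$. For $n=6,7$ the answer involves the bounding number $\bb$: for a discrete space $D$ the space $F_6(\IR\oplus D)$ is a $k$-space if and only if $|D|<\bb$. Whenever $F_n(X)$ is not a $k$-space, it contains a strong $\Fin$-fan and hence is not Ascoli. This answers a question of F.~Lin, S.~Lin and C.~Liu. The characterization of the $k$-space property extends to all paracompact $k^*$-metrizable spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and survey of main results}

In this paper we determine, for every $n$, the metrizable spaces $X$ for which the words of length $\le n$ form a $k$-space in the free topological group of $X$. It turns out that the only obstructions are the fans introduced by Banakh \cite{Ba}. All spaces are assumed to be Tychonoff.

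A subset of a space $Z$ is {\em $k$-open} if its trace on every compact set $K\subset Z$ is open in $K$. We recall that $Z$ is
\begin{itemize}
\item a {\em $k$-space} if all $k$-open subsets of $Z$ are open;
\item a {\em $k_\IR$-space} if a function $Z\to\IR$ is continuous whenever its restrictions to compact sets are continuous;
\item {\em Ascoli} if the evaluation map $K\times Z\to\IR$ is continuous for every compact subset $K$ of the function space $C_k(Z)$ with the compact-open topology.
\end{itemize}

\begin{definition}[\cite{Ba}]
An indexed family $(D_\alpha)_{\alpha\in\lambda}$ of subsets of a space $Z$ is {\em compact-finite} if each compact subset of $Z$ meets $D_\alpha$ for only finitely many $\alpha$. A compact-finite family that is not locally finite is called a {\em fan}. A fan of finite sets is a {\em $\Fin$-fan}. A fan is {\em strong} if its members can be enlarged to open sets that still form a compact-finite family.
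\end{definition}

A $k$-space contains no $\Fin$-fan \cite[Ch.~1]{Ba}. Moreover, we have the implications
\begin{equation}\label{eq:chain}
\mbox{sequential}\ \Ra\ \mbox{$k$-space}\ \Ra\ \mbox{$k_\IR$-space}\ \Ra\ \mbox{Ascoli}\ \Ra\ \mbox{no strong $\Fin$-fan},
\end{equation}
of which the third is due to Noble \cite{No} and the last to Banakh \cite[Ch.~3, \S3]{Ba}.

By $F(X)$ we denote the (Markov) free topological group of a space $X$, by $e$ its unit, and by $F_n(X)$ the subspace of reduced words of length $\le n$. This subspace is the image of the multiplication map
$$i_n:(X\oplus X^{-1}\oplus\{e\})^n\to F_n(X).$$
The set of non-isolated points of $X$ is denoted by $X'$.

Fay, Ordman and Thomas \cite{FOT} discovered that $i_3$ is not quotient for the space of rationals, whereas by a result of Pestov \cite{Pe} the map $i_2$ is quotient for every paracompact space. Arhangel'skii, Okunev and Pestov \cite{AOP} proved that for a metrizable space $X$ the whole group $F(X)$ is a $k$-space if and only if $X$ is discrete or locally compact and separable. Using fans, Banakh \cite{Ba} extended this theorem to generalized metric spaces and to the Ascoli property. He did not consider the subspaces $F_n(X)$.

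These subspaces were studied by Yamada. In \cite{Y93} he solved the $k$-space problem for each length in the free Abelian topological group of a metrizable space. In the non-Abelian case he showed \cite{Y05} that the condition of \cite{AOP} is necessary as soon as $F_8(X)$ is a $k$-space. The lengths $n\le 3$ are also understood; see \cite{Y05} and \cite{LLL}, where the $k_\IR$-property is treated as well.

The lengths $4\le n\le7$ remained open. The best positive result known to us is due to Yamada \cite{Y18} and to Liu and Lin \cite{LL18}: for a metrizable space $X$ with compact $X'$ the space $F_4(X)$ is Fr\'echet-Urysohn. Lin, Lin and Liu asked \cite[Question~4.1]{LLL} whether, for metrizable $X$ and $n\in\{4,5,6,7\}$, the space $F_n(X)$ is a $k$-space whenever it is a $k_\IR$-space.

Our main theorem covers all lengths and answers this question affirmatively. In it $w(X)$ is the weight of $X$, and $\bb$ is the least cardinality of a subset of $\w^\w$ that is unbounded with respect to eventual domination.

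\begin{theorem}\label{t:main}
For a metrizable space $X$ and $n\in\IN$ the following conditions are equivalent:
\begin{enumerate}
\item[\textup{1)}] The map $i_n$ is quotient.
\item[\textup{2)}] $F_n(X)$ is sequential.
\item[\textup{3)}] $F_n(X)$ is a $k$-space.
\item[\textup{4)}] $F_n(X)$ is a $k_\IR$-space.
\item[\textup{5)}] $F_n(X)$ is Ascoli.
\item[\textup{6)}] $F_n(X)$ contains no strong $\Fin$-fan.
\item[\textup{7)}] One of the following statements holds:
\begin{itemize}
\item $n\le 2$;
\item $n=3$, and $X'$ is compact or $X$ is locally compact;
\item $n=4$, and $X'$ is compact or $X$ is locally compact with separable $X'$;
\item $n=5$, and $X$ is locally compact with separable $X'$;
\item $n\in\{6,7\}$, $X$ is locally compact, and either $X'$ is compact, or $X'$ is separable and $w(X)<\bb$;
\item $n\ge 8$, and $X$ is discrete or locally compact and separable.
\end{itemize}
\end{enumerate}
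\end{theorem}

Both $\bb=\w_1$ and $\bb>\w_1$ are consistent with ZFC. So the first statement of the following corollary gives an independence result, while the second shows that the number $8$ in Yamada's theorem cannot be lowered.

\begin{corollary}
Let $D$ be an uncountable discrete space.
\begin{enumerate}
\item[\textup{1)}] $F_5(\IR\oplus D)$ is a $k$-space, and $F_6(\IR\oplus D)$ is a $k$-space if and only if $|D|<\bb$.
\item[\textup{2)}] $F_7([0,1]\oplus D)$ is a $k$-space, but $F_8([0,1]\oplus D)$ is not Ascoli.
\end{enumerate}
\end{corollary}

Next, we leave the class of metrizable spaces. A {\em cosmic $k_\w$-space} is a space whose topology is determined by an increasing cover $(K_m)_{m\in\w}$ by compact metrizable sets; such a cover is called a {\em $k_\w$-sequence}. A topological sum of cosmic $k_\w$-spaces will be called a {\em $k_\w$-sum}. By $l(Z)\ge\w$ we denote the Lindel\"of number of a space $Z$.

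\begin{theorem}\label{t:sum}
For a non-metrizable $k_\w$-sum $X$ and $n\in\IN$, each of the conditions \textup{(1)--(6)} of Theorem~\ref{t:main} is equivalent to the following one:
\begin{enumerate}
\item[\textup{7$'$)}] One of the following statements holds:
\begin{itemize}
\item $n\le 2$;
\item $n=3$ and $l(X')<\bb$;
\item $n=4$ and $X'$ is Lindel\"of;
\item $n\in\{5,6,7\}$, $X'$ is Lindel\"of and $l(X)<\bb$;
\item $n\ge8$ and $X$ is Lindel\"of.
\end{itemize}
\end{enumerate}
\end{theorem}

The cardinal $\bb$ was met in a related setting by Lin and Liu \cite{LL17}, who studied words of length $3$ in free Abelian topological groups of La\v snev spaces.

A space is {\em $k^*$-metrizable} \cite{BBK} if it has a $k$-network that is a countable union of compact-finite families. All La\v snev spaces and all $\aleph$-spaces are $k^*$-metrizable.

\begin{corollary}\label{c:kstar}
For a paracompact $k^*$-metrizable space $X$ and $n\ge 2$ the space $F_n(X)$ is a $k$-space if and only if $X$ is a metrizable space satisfying \textup{(7)} or a non-metrizable $k_\w$-sum satisfying \textup{(7$'$)}.
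\end{corollary}

The proofs have two parts. In Section~\ref{s:fans} we follow the method of \cite{Ba}: compact-finite families in $X$ are transferred to $F(X)$ by means of supports, and two such families are multiplied to produce a strong $\Fin$-fan. The words of lengths $3$, $4$, $5$ and $8$ used there are of the types considered in \cite[Ch.~8]{Ba}, and the necessity of the corresponding conditions for the $k$-space property goes back to \cite{FOT}, \cite{AOP}, \cite{Y93}, \cite{Y05}. The lengths $6$ and $7$ require a further fan, modelled on Gruenhage's analysis \cite{Gru} of products of sequential fans.

The main new work is to show that these fans are the only obstructions. In Section~\ref{s:nbhd} we describe the neighborhoods of an arbitrary word in $F_n(X)$, for paracompact $X$, by finitely many filters indexed by bracketings. In Section~\ref{s:stable} we prove that in the absence of the fans each of these filters converges in the $k$-modification of $F(X)$. The special role of the number $8$ then has a simple reason: the shortest bracketing with two nested blocks side by side is $[[\,]][[\,]]$.

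\section{Some notation and general tools}

In this section we fix notation, recall the needed facts on free topological groups, and prove two lemmas on cosmic $k_\w$-spaces.

\subsection{Metrizable spaces and $k_\w$-sums}
Both metrizable spaces and $k_\w$-sums are paracompact and sequential, and each of the two classes is closed under finite products and closed subspaces. Every locally compact metrizable space is a $k_\w$-sum, and every locally compact $k_\w$-sum is metrizable. Each compact subset of a cosmic $k_\w$-space lies in a member of any $k_\w$-sequence.

A non-compact space from either class contains an infinite closed discrete subset, and a non-Lindel\"of one contains an uncountable closed discrete subset. For a $k_\w$-sum $X$, the cardinal $l(X)$ is the maximum of $\w$ and the number of non-empty summands, and $l(X')$ is the maximum of $\w$ and the number of non-discrete summands.

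\subsection{Free topological groups}
The {\em support} $\supp(g)$ of an element $g\in F(X)$ is the set of points $x\in X$ such that $x$ or $x^{-1}$ occurs in the reduced word of $g$. Observe that
\begin{equation}\label{eq:supp}
\supp(g)\setminus\supp(h)\subset\supp(gh)\cap\supp(hg)\quad\mbox{for all }g,h\in F(X).
\end{equation}
The following facts can be found in \cite[\S\S7.1, 7.4, 7.5]{AT}.
\begin{itemize}
\item[(F1)] The topology of $F(X)$ is the finest group topology for which the inclusion $X\to F(X)$ is continuous. The sets $F_n(X)$ are closed in $F(X)$, the subspace $X\cup X^{-1}$ is the topological sum of $X$ and $X^{-1}$, and $X^n$ is homeomorphic to a closed subspace of $F_n(X)$.
\item[(F2)] Each closed subset of $X$ generates a closed subgroup of $F(X)$.
\item[(F3)] If $X$ is paracompact and $K\subset F(X)$ is compact, then $\bigcup_{g\in K}\supp(g)$ has compact closure in $X$.
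\item[(F4)] If $C$ is a cosmic $k_\w$-space, then so is $F(C)$. If $C$ is a non-empty clopen subset of $X$, and hence a retract of $X$, then the subgroup of $F(X)$ generated by $C$ is topologically isomorphic to $F(C)$.
\end{itemize}

For an open set $U\subset X$ put
$$U^\sharp=\{g\in F(X):\supp(g)\cap U\ne\emptyset\}.$$
The facts (F2) and (F3) yield the following transfer principle, which is a special case of results in \cite[Ch.~7]{Ba}.

\begin{lemma}\label{l:sharp}
If $(U_\alpha)_{\alpha\in\lambda}$ is a compact-finite family of open sets in a paracompact space $X$, then $(U^\sharp_\alpha)_{\alpha\in\lambda}$ is a compact-finite family of open sets in $F(X)$.
\end{lemma}

\subsection{Two lemmas on cosmic $k_\w$-spaces}
The first lemma is a form of the known fact that a cosmic $k_\w$-space that is not locally compact contains a sequential fan or an Arens fan.

\begin{lemma}\label{l:nonlc}
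If a cosmic $k_\w$-space $C$ is not locally compact, then there are a compact-finite family $(V_m)_{m\in\w}$ of open sets, a convergent sequence $x_m\to x$ in $C$, and points $x_{m,j}\in V_m$ such that $\lim_{j\to\infty}x_{m,j}=x_m$ for every $m\in\w$.
\end{lemma}

\begin{proof}
Fix a $k_\w$-sequence $(K_m)_{m\in\w}$. Say that $K_m$ {\em absorbs} $K_i$ if every sequence converging to a point of $K_i$ is eventually in $K_m$.

We claim that some $K_i$ is absorbed by no $K_m$. Assume the opposite and take any $x\in C$. Choose $i\le p\le q$ such that $x\in K_i$, $K_p$ absorbs $K_i$, and $K_q$ absorbs $K_p$. Since $K_q$ is metrizable, $x$ has a relatively open neighborhood $N$ in $K_q$ with $N\subset K_p$. A sequence converging to a point of $N$ is eventually in $K_q$ and hence in $N$. As $C$ is sequential, $N$ is open in $C$. So $C$ is locally compact, a contradiction.

Thus for every $m$ the open set $V_m=C\setminus K_m$ contains a sequence converging to a point $x_m\in K_i$. The family $(V_m)_{m\in\w}$ is compact-finite. Passing to an infinite set of indices $m$, we can assume that the sequence $(x_m)$ converges.
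\end{proof}

The second lemma adapts a domination argument of Gruenhage \cite{Gru}. A related argument for CW complexes was given by Brooke-Taylor \cite{BT}.

\begin{lemma}\label{l:dom}
Let $L$ be a cosmic $k_\w$-space, $G\subset L$ an open set, and $K\subset G$ a compact set. Let $\kappa<\bb$, and for every $\alpha\in\kappa$ let $\B_\alpha$ be a family of open subsets of $L$ such that each compact subset of $G$ lies in a member of $\B_\alpha$. Then $K$ has an open neighborhood $U$ that for every $\alpha\in\kappa$ lies in a member of $\B_\alpha$.
\end{lemma}

\begin{proof}
Fix a $k_\w$-sequence $(L_m)_{m\in\w}$ in $L$ with $K\subset L_0$. For finite sequences $s\in\w^{<\w}$ define compact sets $K_s\subset G\cap L_{|s|}$ as follows. Put $K_\emptyset=K$, and let $(K_{s^\frown j})_{j\in\w}$ be a decreasing base of neighborhoods of $K_s$ in $L_{|s|+1}$, consisting of compact subsets of $G$.

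For every $\alpha\in\kappa$ and $s\in\w^{<\w}$ choose $U_{\alpha,s}\in\B_\alpha$ containing $K_s$. For $t\in\w^{<\w}$ choose $f_\alpha(t)\in\w$ so large that
$$K_{t^\frown f_\alpha(t)}\subset\bigcap\{U_{\alpha,s}:s\mbox{ is an initial segment of $t$ and }K_t\subset U_{\alpha,s}\}.$$
This is possible because the right-hand side is an open neighborhood of $K_t$. Since $\kappa<\bb$, there is a function $f:\w^{<\w}\to\w$ such that, for every $\alpha$, we have $f(t)\ge f_\alpha(t)$ for all but finitely many $t$.

Put $t_0=\emptyset$, $t_{m+1}={t_m}^\frown f(t_m)$, and $U=\bigcup_{m\in\w}K_{t_m}$. Each set $K_{t_m}$ lies in the interior of $K_{t_{m+1}}$ relative to $L_{m+1}$. Hence $U$ has open trace on every $L_m$ and so is open in $L$.

Given $\alpha$, find $m$ such that $f(t_i)\ge f_\alpha(t_i)$ for all $i\ge m$. By induction on $i\ge m$ we get $K_{t_i}\subset U_{\alpha,t_m}$. Therefore $U\subset U_{\alpha,t_m}$.
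\end{proof}

\section{Constructing strong $\Fin$-fans in the spaces $F_n(X)$}\label{s:fans}

In this section $X$ is a metrizable space or a $k_\w$-sum. Our fans will be products of simpler families, which we now define.

\begin{definition}
Let $\lambda$ be an infinite cardinal and $p\in\IN$. A {\em $\lambda$-system of length $p$} consists of a discrete family $(U_\alpha)_{\alpha\in\lambda}$ of open subsets of $X$, a compact set $Q\subset X$ disjoint from all $U_\alpha$, and elements $g_{\alpha,j}\in F_p(X)$ for $\alpha\in\lambda$, $j\in\w$, such that
$$g_{\alpha,j}\in U_\alpha^\sharp,\qquad \supp(g_{\alpha,j})\subset U_\alpha\cup Q,\qquad \lim_{j\to\infty}g_{\alpha,j}=e.$$
\end{definition}

\begin{lemma}\label{l:systems}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item[\textup{1)}] If $X'$ has a closed discrete subset of cardinality $\lambda$, then there is a $\lambda$-system of length $2$.
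\item[\textup{2)}] If $X$ is not discrete and has a closed discrete subset of cardinality $\lambda$, then there is a $\lambda$-system of length $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{x_\alpha\}_{\alpha\in\lambda}$ be the given closed discrete set. By paracompactness, the points $x_\alpha$ have open neighborhoods $U_\alpha$ forming a discrete family. Since $X$ is sequential, every non-isolated point is the limit of a sequence of other points.

1. Choose points $x_{\alpha,j}\in U_\alpha\setminus\{x_\alpha\}$ converging to $x_\alpha$. Put $g_{\alpha,j}=x_\alpha^{-1}x_{\alpha,j}$ and $Q=\emptyset$.

2. Choose a convergent sequence $s_j\to s$ with $s_j\ne s$, and put $Q=\{s\}\cup\{s_j\}_{j\in\w}$. Discard the finitely many $\alpha$ with $U_\alpha\cap Q\ne\emptyset$, and put $g_{\alpha,j}=x_\alpha s^{-1}s_jx_\alpha^{-1}$.
\end{proof}

The next two lemmas repeat, with control of lengths, the two constructions of fans in products from \cite[Ch.~4, \S4]{Ba}.

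\begin{lemma}\label{l:A}
If there is an $\w_1$-system of length $p$, then $F_n(X)$ contains a strong $\Fin$-fan for every $n\ge 2p$.
\end{lemma}

\begin{proof}
Fix infinite sets $A_\alpha\subset\w$, $\alpha\in\w_1$, with pairwise finite intersections. For distinct $\alpha,\beta\in\w_1$ consider the finite set
$$D_{\alpha,\beta}=\{g_{\alpha,j}g_{\beta,j}:j\in A_\alpha\cap A_\beta\}\subset F_{2p}(X).$$
By (\ref{eq:supp}), $D_{\alpha,\beta}\subset U_\alpha^\sharp\cap U_\beta^\sharp$. By Lemma~\ref{l:sharp}, the family of the open sets $U_\alpha^\sharp\cap U_\beta^\sharp$ is compact-finite.

Let $W$ be a neighborhood of $e$ in $F(X)$. For each $\alpha$ there is $j\in A_\alpha$ with $g_{\alpha,j}\in W$, and one number $j$ serves uncountably many $\alpha$. So $WW$ meets $D_{\alpha,\beta}$ for uncountably many pairs $(\alpha,\beta)$. Hence the family $(D_{\alpha,\beta})$ is not locally finite at $e$.
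\end{proof}

\begin{lemma}\label{l:C}
If $X$ is metrizable, is not locally compact, and admits an $\w$-system of length $p$, then $F_n(X)$ contains a strong $\Fin$-fan for every $n\ge p+1$.
\end{lemma}

\begin{proof}
Let $x\in X$ be a point without compact neighborhoods. For every $m\in\w$ the closed ball of radius $2^{-m}$ around $x$ contains an infinite closed discrete set $\{z_{m,j}\}_{j\in\w}$, enumerated injectively. By (F3), the set $\bigcup_{j\in\w}\supp(g_{m,j})$ has compact closure, so we can assume that it contains none of the points $z_{m,j}$, $j\in\w$. Choose open neighborhoods $V_{m,j}$ of $z_{m,j}$ such that for each $m$ the family $(V_{m,j})_{j\in\w}$ is discrete. Then
$$z_{m,j}g_{m,j}\in F_{p+1}(X)\cap V_{m,j}^\sharp\cap U_m^\sharp .$$
By Lemma~\ref{l:sharp}, a compact set meets $U_m^\sharp$ for finitely many $m$, and for each such $m$ it meets $V^\sharp_{m,j}$ for finitely many $j$. So the family $(V_{m,j}^\sharp\cap U_m^\sharp)_{m,j\in\w}$ is compact-finite.

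Let $W_1,W_2$ be neighborhoods of $x$ and $e$ in $F(X)$. For large $m$ all points $z_{m,j}$ lie in $W_1$, and then $z_{m,j}g_{m,j}\in W_1W_2$ for all but finitely many $j$. Hence the singletons $\{z_{m,j}g_{m,j}\}$ form a strong $\Fin$-fan, which is not locally finite at $x$.
\end{proof}

The third construction uses an unbounded family of functions, as in \cite{Gru}.

\begin{lemma}\label{l:B}
Assume that there is a $\bb$-system of length $p$. Let $(V_m)_{m\in\w}$ be a compact-finite family of open sets in $X$. Let $h_{m,j}\in F_q(X)\cap V_m^\sharp$ be elements such that the limits $h_m=\lim_{j\to\infty}h_{m,j}$ and $h=\lim_{m\to\infty}h_m$ exist. Then $F_n(X)$ contains a strong $\Fin$-fan for every $n\ge p+q$.
\end{lemma}

\begin{proof}
The set $Z=\bigcup_{m,j}\supp(h_{m,j})$ is countable. Discarding countably many indices $\alpha$ and finitely many indices $m$, we can assume that $U_\alpha\cap Z=\emptyset$ and $V_m\cap Q=\emptyset$ for all $\alpha\in\bb$ and $m\in\w$. Fix an unbounded family $\{f_\alpha\}_{\alpha\in\bb}\subset\w^\w$ and put
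$$w_{\alpha,m}=h_{m,f_\alpha(m)}\,g_{\alpha,m}\in F_{p+q}(X).$$
A point of $V_m\cap\supp(h_{m,j})$ belongs to $Z\setminus Q$ and hence not to $\supp(g_{\alpha,m})$. A point of $U_\alpha\cap\supp(g_{\alpha,m})$ does not belong to $Z$. So by (\ref{eq:supp}), $w_{\alpha,m}\in V_m^\sharp\cap U_\alpha^\sharp$. These open sets form a compact-finite family by Lemma~\ref{l:sharp}.

Let $W_1,W_2$ be open neighborhoods of $h$ and $e$ in $F(X)$. There are $m_0\in\w$ and $f\in\w^\w$ such that $h_{m,j}\in W_1$ whenever $m\ge m_0$ and $j\ge f(m)$. Choose $\alpha$ such that $f_\alpha(m)>f(m)$ for infinitely many $m$. For all sufficiently large such $m$ we have $g_{\alpha,m}\in W_2$, and hence $w_{\alpha,m}\in W_1W_2$. So the family of singletons $\{w_{\alpha,m}\}$ is not locally finite at the point $h\in F_q(X)$.
\end{proof}

The results of this section are collected in the following theorem.

\begin{theorem}\label{t:neg}
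Let $X$ be a metrizable space or a $k_\w$-sum. The space $F_n(X)$ contains a strong $\Fin$-fan in each of the following cases:
\begin{enumerate}
\item[\textup{1)}] $n\ge3$, $X$ is metrizable and not locally compact, and $X'$ is not compact;
\item[\textup{2)}] $n\ge3$ and $X$ is a non-metrizable $k_\w$-sum with $l(X')\ge\bb$;
\item[\textup{3)}] $n\ge4$ and $X'$ is not Lindel\"of;
\item[\textup{4)}] $n\ge5$ and $X$ is metrizable and not locally compact;
\item[\textup{5)}] $n\ge5$ and $X$ is a non-metrizable $k_\w$-sum with $l(X)\ge\bb$;
\item[\textup{6)}] $n\ge6$, $X$ is a $k_\w$-sum with $l(X)\ge\bb$, and $X'$ is not compact;
\item[\textup{7)}] $n\ge8$ and $X$ is neither discrete nor Lindel\"of.
\end{enumerate}
\end{theorem}

\begin{proof}
All systems used below are provided by Lemma~\ref{l:systems}.

In the cases (1) and (4) apply Lemma~\ref{l:C} to an $\w$-system of length $2$ and $4$, respectively. In the cases (3) and (7) apply Lemma~\ref{l:A} to an $\w_1$-system of length $2$ and $4$, respectively.

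In the cases (2) and (5) some summand of $X$ is not locally compact. Lemma~\ref{l:nonlc} provides the data for Lemma~\ref{l:B} with $q=1$ and $h_{m,j}=x_{m,j}$. We combine them with a $\bb$-system of length $2$ and $4$, respectively.

In the case (6) apply Lemma~\ref{l:B} to a $\bb$-system of length $4$, taking for $(V_m)$ and $(h_{m,j})$ an $\w$-system of length $q=2$.
\end{proof}

\section{Neighborhoods in the spaces $F_n(X)$}\label{s:nbhd}

In this section $X$ is a non-empty paracompact space and $Y=X\cup X^{-1}\subset F(X)$. We describe the neighborhoods of any word in $F_n(X)$.

For words of length exactly $n$ the description reduces to Joiner's lemma \cite{Jo}. Non-crossing cancellation patterns go back to Graev \cite{Gr}. They are also used in the descriptions of the topology of $F(X)$ surveyed in \cite{Si}, among them Uspenskii's \cite{Us}. Our proof does not use those descriptions.

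\subsection{Schemes and their filters}
For filters $\Phi,\Psi$ on $F(X)$ let $\Phi\Psi$ be the filter generated by the sets $AB$ with $A\in\Phi$ and $B\in\Psi$. Intersections of filters are understood in the set-theoretic sense.

A {\em bracket word} is a correctly matched finite string of the symbols $[$ and $]$, possibly empty. Each bracket word is uniquely a concatenation of {\em blocks}, that is, strings $[\eta]$ where $\eta$ is a bracket word. The block $[\,]$ is called {\em simple}. All other blocks are called {\em nested}; they have at least $4$ symbols.

\begin{definition}
A {\em scheme} is a string $\theta=\eta_0a_1\eta_1\cdots a_k\eta_k$, where $k\ge0$, the $\eta_i$ are bracket words, and $a_1,\dots,a_k\in Y$ are the {\em letters} of $\theta$. The {\em factors} of $\theta$ are its letters and the blocks into which the $\eta_i$ decompose. The {\em length} $|\theta|$ is the number of symbols in $\theta$, and the {\em value} of $\theta$ is $\bar\theta=a_1\cdots a_k\in F(X)$.

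To each scheme $\theta$ we assign a filter $\Phi_\theta$ on $F(X)$ by recursion:
\begin{itemize}
\item $\Phi_\emptyset$ is generated by the set $\{e\}$;
\item for $a\in Y$ the filter $\Phi_a$ is generated by the neighborhoods of $a$ in $Y$;
\item $\Phi_{[\eta]}=\bigcap_{y\in Y}\Phi_y\Phi_\eta\Phi_{y^{-1}}$;
\item if $\theta$ has the factors $\theta_1,\dots,\theta_j$, in this order, then $\Phi_\theta=\Phi_{\theta_1}\cdots\Phi_{\theta_j}$.
\end{itemize}
\end{definition}

Thus $A\in\Phi_{[\eta]}$ if and only if for each $y\in Y$ there are a neighborhood $W\subset Y$ of $y$ and a set $B\in\Phi_\eta$ with $WBW^{-1}\subset A$. An induction on $|\theta|$ shows that $\Phi_\theta$ converges to $\bar\theta$ in $F(X)$, that $F_{|\theta|}(X)\in\Phi_\theta$, and that every member of $\Phi_\theta$ contains $\bar\theta$.

\begin{theorem}\label{t:nbhd}
Let $X$ be paracompact and let $w=a_1\cdots a_k$ be a reduced word of length $k\le n$. A set $O\subset F_n(X)$ is a neighborhood of $w$ in $F_n(X)$ if and only if $O\in\Phi_\theta$ for every scheme $\theta=\eta_0a_1\eta_1\cdots a_k\eta_k$ of length $\le n$.
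\end{theorem}

The proof will be given after some preparation.

\subsection{Trees of covers}
A {\em tree of covers} is a set $T$ of finite sequences that contains the empty sequence $o$, is closed under taking initial segments, and has the following property: for every $t\in T$ the family $\U_t=\{U:tU\in T\}$ is a locally finite open cover of $Y$. Here $tU$ is the sequence $t$ extended by the term $U$.

A {\em walk} of a word $y_1\cdots y_m$, where $y_i\in Y$, is a sequence $t_0,\dots,t_m\in T$ with $t_0=o$ such that for each $i\ge 1$ one of the following holds:
\begin{itemize}
\item $t_i=t_{i-1}U$ and $y_i\in U$ (a {\em step up});
\item $t_{i-1}=t_iU$ and $y_i^{-1}\in U$ (a {\em step down}).
\end{itemize}

If the covers were partitions, they would define an action of $F(X)$ on $T$ with open stabilizers. In general we obtain a family of actions indexed by $[0,1)$ and average over it, in the spirit of Hartman and Mycielski \cite{HM}.

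\begin{lemma}\label{l:tree}
For any tree of covers $T$, each $w\in F(X)$ has a neighborhood $V\subset F(X)$ such that for every $v\in V$ the reduced words of $v$ and $w$ have walks ending at the same node of $T$.
\end{lemma}

\begin{proof}
For every $t\in T$ fix a linear order on $\U_t$ and a partition of unity $(\varphi_{t,U})_{U\in\U_t}$ on $Y$ such that $\varphi_{t,U}$ vanishes outside $U$. For $r\in[0,1)$ and $y\in Y$ let $c^r_t(y)$ be the unique $U\in\U_t$ with
$$\sum_{U'<U}\varphi_{t,U'}(y)\le r<\sum_{U'\le U}\varphi_{t,U'}(y).$$
Then $y\in c_t^r(y)$, and $r\mapsto c^r_t(y)$ is a step function with finitely many steps. Let $\mu$ be the Lebesgue measure. Near each point only finitely many functions $\varphi_{t,U}$ are non-zero, so
\begin{equation}\label{eq:cont}
\lim_{z\to y}\mu\{r:c_t^r(z)\ne c_t^r(y)\}=0.
\end{equation}

For a fixed $r$ define sets $R^r_t\subset Y$ recursively by
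$$R^r_o=\emptyset,\qquad R^r_{tU}=\{y^{-1}:y\in Y\setminus R^r_t,\ c_t^r(y)=U\}.$$
For $t\in T$ and $y\in Y$ let $t\cdot_r y$ be the predecessor of $t$ if $y\in R^r_t$, and let it be the successor $t\,c^r_t(y)$ otherwise.

We check that $(t\cdot_r y)\cdot_r y^{-1}=t$. If $y\notin R_t^r$ and $U=c_t^r(y)$, then $y^{-1}\in R^r_{tU}$, so $y^{-1}$ leads from $tU$ back to $t$. If $y\in R^r_t$ and $t=sU$, then $y^{-1}\notin R^r_s$ and $c_s^r(y^{-1})=U$, so $s\cdot_ry^{-1}=t$. Consequently, $\cdot_r$ extends to a right action of the abstract group $F(X)$ on $T$. The same two cases show that for any word $y_1\cdots y_m$ the nodes $o\cdot_r(y_1\cdots y_i)$, $0\le i\le m$, form a walk of this word.

By induction on the length of $t$, the node $t\cdot_ry$ is determined by the values $c^r_s(y)$ and $c^r_s(y^{-1})$, where $s$ runs over the initial segments of $t$. Hence $r\mapsto t\cdot_ry$ is a step function with finitely many steps. By induction on the length of $g$, the same is true of $r\mapsto t\cdot_r g$ for every $g\in F(X)$. Let $T(t,g)$ be the finite set of values of the latter function.

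The formula
$$p_t(g,h)=\mu\{r:t\cdot_rg\ne t\cdot_rh\}$$
defines a right-invariant pseudometric on $F(X)$. So $N_t(g)=p_t(g,e)$ satisfies $N_t(g^{-1})=N_t(g)$ and $N_t(gh)\le N_t(g)+N_t(h)$. Moreover,
$$N_t(fgf^{-1})=p_t(fg,f)\le\sum_{s\in T(t,f)}N_s(g).$$
Therefore the seminorms $N_t$, $t\in T$, generate a group topology on $F(X)$. By (\ref{eq:cont}), $p_t(z,y)\to0$ as $z\to y$ in $Y$, so the inclusion of $X$ is continuous for this topology. By (F1), all pseudometrics $p_t$ are continuous on the free topological group.

The set $V=\{v\in F(X):p_o(v,w)<1\}$ is as required, since for each $v\in V$ there is $r$ with $o\cdot_rv=o\cdot_rw$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:nbhd}}
The ``only if'' part holds because each filter $\Phi_\theta$ in question converges to $w$ and contains $F_n(X)$.

To prove the ``if'' part, let $H$ be the finite set of bracket words of length $\le n$. Only finitely many schemes are involved in the assumption. So there are neighborhoods $O_i\subset Y$ of the letters $a_i$ and sets $B_\eta\in\Phi_\eta$, $\eta\in H$, such that
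\begin{equation}\label{eq:O}
B_{\eta_0}O_1B_{\eta_1}\cdots O_kB_{\eta_k}\subset O\quad\mbox{whenever }k+|\eta_0|+\dots+|\eta_k|\le n.
\end{equation}
Put $E=\{a_i,a_i^{-1}:1\le i\le k\}$.

We construct recursively a tree of covers $T$ together with sets $B_{t,\eta}\in\Phi_\eta$ for $t\in T$ and $\eta\in H$. Put $B_{o,\eta}=B_\eta$. Assume that a node $t$ and the sets $B_{t,\eta}$ have been defined. For the blocks $\beta\in H$ choose sets $A_{t,\beta}\in\Phi_\beta$ so that
\begin{equation}\label{eq:A}
A_{t,\beta_1}\cdots A_{t,\beta_j}\subset B_{t,\eta}\quad\mbox{whenever $\eta\in H$ consists of the blocks $\beta_1,\dots,\beta_j$}.
\end{equation}
For every $y\in Y$ choose an open neighborhood $W_y\subset Y$ of $y$ and sets $C_{y,\zeta}\in\Phi_\zeta$, $\zeta\in H$, such that $C_{y,\zeta}\subset B_{t,\zeta}$ and
$$W_yC_{y,\zeta}W_y^{-1}\subset A_{t,[\zeta]}\quad\mbox{whenever }[\zeta]\in H.$$
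Shrinking $W_y$, we can assume that $W_y\cap E\subset\{y\}$, and that $W_y\subset O_i$ if $y=a_i$. Let $\U_t$ be a locally finite open refinement of the cover $\{W_y\}_{y\in Y}$. For each $U\in\U_t$ pick $y$ with $U\subset W_y$ and put $B_{tU,\zeta}=C_{y,\zeta}$. This completes the recursion.

For all $t\in T$ and $U\in\U_t$ we have:
\begin{itemize}
\item[(a)] $B_{t,\eta}\subset B_\eta$ for all $\eta\in H$;
\item[(b)] $UB_{tU,\zeta}U^{-1}\subset A_{t,[\zeta]}$ whenever $[\zeta]\in H$;
\item[(c)] $U$ contains at most one point of $E$, and $U\subset O_i$ if $a_i\in U$.
\end{itemize}

A segment of a walk will be called a {\em loop at $t$} if it starts and ends at $t$ and visits only nodes that extend $t$ (including $t$ itself). Writing $[$ for each step up and $]$ for each step down, we get a bracket word, called the {\em type} of the loop.

\begin{claim}\label{cl:loop}
The product of the letters read along a loop at $t$ of type $\eta\in H$ belongs to $B_{t,\eta}$.
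\end{claim}

\begin{proof}
We use induction on $|\eta|$. For the empty loop the product is $e\in B_{t,\emptyset}$. A non-empty loop is cut by its visits to $t$ into pieces corresponding to the blocks of $\eta$. The piece corresponding to a block $[\zeta]$ consists of a step from $t$ to some node $tU$ by a letter of $U$, a loop at $tU$ of type $\zeta$, and a step back to $t$ by a letter of $U^{-1}$. By the inductive assumption and (b), the product along this piece lies in $A_{t,[\zeta]}$. It remains to apply (\ref{eq:A}).
\end{proof}

Let $V$ be the neighborhood of $w$ given by Lemma~\ref{l:tree}. We shall show that $V\cap F_n(X)\subset O$. Take $v\in V\cap F_n(X)$, and fix walks of the reduced words of $w$ and $v$ with the same endpoint.

The walk of $w$ has no step down. Indeed, its first step down would follow a step up, so that $a_i$ and $a_{i+1}^{-1}$ would lie in one set $U$ for some $i$. By (c), this gives $a_i=a_{i+1}^{-1}$, whereas $w$ is reduced. So the common endpoint has the form $(U_1,\dots,U_k)$ with $a_i\in U_i$. By (c), $U_i\subset O_i$. Put $t_i=(U_1,\dots,U_i)$ for $0\le i\le k$.

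For $1\le i\le k$ consider the last step from $t_{i-1}$ to $t_i$ in the walk of $v$. It is made by a letter $z_i\in U_i$, and afterwards the walk visits only nodes extending $t_i$. Hence these $k$ steps occur in the natural order, and they cut the walk into loops at $t_0,\dots,t_k$ of some types $\eta_0,\dots,\eta_k$. The number $k+|\eta_0|+\dots+|\eta_k|$ is the length of $v$ and so does not exceed $n$. By Claim~\ref{cl:loop}, (a) and (\ref{eq:O}),
$$v\in B_{t_0,\eta_0}z_1B_{t_1,\eta_1}\cdots z_kB_{t_k,\eta_k}\subset B_{\eta_0}O_1B_{\eta_1}\cdots O_kB_{\eta_k}\subset O.$$
This completes the proof of Theorem~\ref{t:nbhd}.\qed

\section{Detecting $k$-spaces among the spaces $F_n(X)$}\label{s:stable}

In this section $X$ is a non-discrete space that is metrizable or a $k_\w$-sum. As before, $Y=X\cup X^{-1}$, and $Y'$ is the set of non-isolated points of $Y$.

\subsection{$k$-Convergent filters}
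A filter on $F(X)$ is said to {\em $k$-converge} to $g$ if it contains every $k$-open subset of $F(X)$ containing $g$. We call a scheme $\theta$ {\em good} if $\Phi_\theta$ $k$-converges to $\bar\theta$.

\begin{proposition}\label{p:good}
If all schemes of length $\le n$ are good, then $F_n(X)$ is a $k$-space.
\end{proposition}

\begin{proof}
Let $O$ be a $k$-open subset of $F_n(X)$ and $w\in O$. Since $F_n(X)$ is closed in $F(X)$, the set $O\cup(F(X)\setminus F_n(X))$ is $k$-open in $F(X)$. For every scheme $\theta$ with $|\theta|\le n$ and $\bar\theta=w$, the filter $\Phi_\theta$ contains this set and the set $F_n(X)$. Hence it contains $O$. By Theorem~\ref{t:nbhd}, $O$ is a neighborhood of $w$ in $F_n(X)$.
\end{proof}

An intersection of filters that $k$-converge to $g$ also $k$-converges to $g$. In particular,
\begin{equation}\label{eq:bracket}
\mbox{if the schemes $y\,\eta\,y^{-1}$ are good for all $y\in Y$, then $[\eta]$ is good.}
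\end{equation}
For an isolated point $y$ the filter $\Phi_y\Phi_{y^{-1}}$ is generated by $\{e\}$. Therefore
\begin{equation}\label{eq:simple}
\Phi_{[\,]}=\bigcap_{y\in Y'}\Phi_y\Phi_{y^{-1}}.
\end{equation}

We call a scheme {\em flat} if it has no nested blocks.

\begin{lemma}\label{l:flat}
A flat scheme $\theta$ is good in each of the following cases:
\begin{enumerate}
\item[\textup{1)}] $\theta$ has no blocks;
\item[\textup{2)}] $X$ is metrizable and $X'$ is compact;
\item[\textup{3)}] $X$ is a $k_\w$-sum and $X'$ is Lindel\"of.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O\subset F(X)$ be a $k$-open set containing $\bar\theta$.

First assume that $X$ is metrizable and that (1) or (2) holds. Each filter $\Phi_a$ has a countable base. If $X'$ is compact, then $\Phi_{[\,]}$ also has a countable base. Indeed, by (\ref{eq:simple}) it is the image, under the map $(y,z)\mapsto yz^{-1}$, of the neighborhood filter of the compact set $\{(y,y):y\in Y'\}$ in the metrizable space $Y^2$. So $\Phi_\theta$ has a decreasing base $(B_j)_{j\in\w}$. If $O\notin\Phi_\theta$, then we can choose points $g_j\in B_j\setminus O$. They converge to $\bar\theta\in O$, which is impossible for the $k$-open set $O$.

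Now assume that $X$ is a $k_\w$-sum and that (1) or (3) holds. There is a non-empty clopen cosmic $k_\w$-subspace $C\subset X$ such that $C\cup C^{-1}$ contains the letters of $\theta$ and, in the case (3), $C$ contains $X'$. The subgroup generated by $C$ belongs to $\Phi_\theta$ and is a $k$-space by (F4). So the trace of $O$ on this subgroup is a relative neighborhood of $\bar\theta$. Since $\Phi_\theta$ converges to $\bar\theta$, we get $O\in\Phi_\theta$.
\end{proof}

\subsection{Stable filters}
A product of $k$-convergent filters need not be $k$-convergent, as the fans of Section~\ref{s:fans} show. We therefore use a stronger property. Let $\K$ be the class of compact metrizable spaces and $\K_\w$ the class of cosmic $k_\w$-spaces. Below $\LL$ stands for one of these two classes. Both are closed under finite products.

\begin{definition}
A filter $\Psi$ on $F(X)$ is called
\begin{itemize}
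\item {\em $\LL$-small at $g$} if $\Psi$ converges to $g$ and contains a subspace $M\subset F(X)$ with $g\in M$ and $M\in\LL$;
\item {\em $\LL$-stable at $g$} if for any space $L\in\LL$, compact set $K\subset L$ and $k$-open set $W\subset L\times F(X)$ containing $K\times\{g\}$, there are an open set $U\supset K$ in $L$ and a set $B\in\Psi$ with $U\times B\subset W$.
\end{itemize}
For the filter $\Phi_\theta$ of a scheme these properties always refer to the point $g=\bar\theta$.
\end{definition}

The filter $\Phi_\emptyset$ is $\LL$-stable because all spaces in $\LL$ are $k$-spaces. Taking a singleton for $L$, we see that a scheme with an $\LL$-stable filter is good.

\begin{lemma}\label{l:prod}
If $\Phi$ is $\LL$-small at $g$ and $\Psi$ is $\LL$-stable at $h$, then $\Phi\Psi$ is $\LL$-stable at $gh$ and $\Psi\Phi$ is $\LL$-stable at $hg$.
\end{lemma}

\begin{proof}
Let $M$ witness that $\Phi$ is small, and let $L,K,W$ be as in the definition of stability at $gh$. The set
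$$W'=\{(u,m,f)\in (L\times M)\times F(X):(u,mf)\in W\}$$
is $k$-open, being a continuous preimage of $W$, and it contains $(K\times\{g\})\times\{h\}$. Since $L\times M\in\LL$ and $\Psi$ is stable, there are an open set $U\supset K$, a neighborhood $N$ of $g$ in $M$, and a set $B\in\Psi$ with $U\times N\times B\subset W'$. Then $N\in\Phi$ and $U\times NB\subset W$. The product $\Psi\Phi$ is treated symmetrically.
\end{proof}

\begin{lemma}\label{l:meet}
Let $\Psi_\alpha$, $\alpha\in\kappa$, be filters that are $\LL$-stable at $g$. If $\LL=\K$ or $\kappa<\bb$, then $\bigcap_{\alpha\in\kappa}\Psi_\alpha$ is $\LL$-stable at $g$.
\end{lemma}

\begin{proof}
Let $L,K,W$ be as in the definition. The set $G=\{u\in L:(u,g)\in W\}$ is an open neighborhood of $K$. Let $\B_\alpha$ be the family of open sets $U\subset L$ such that $U\times B\subset W$ for some $B\in\Psi_\alpha$. By stability, each compact subset of $G$ lies in a member of $\B_\alpha$.

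There is an open neighborhood $U$ of $K$ that lies in a member of every $\B_\alpha$. If $\LL=\K$, take any open neighborhood of $K$ whose closure is contained in $G$. If $\kappa<\bb$, apply Lemma~\ref{l:dom}. Now choose $B_\alpha\in\Psi_\alpha$ with $U\times B_\alpha\subset W$. The union $B=\bigcup_{\alpha}B_\alpha$ belongs to every $\Psi_\alpha$, and $U\times B\subset W$.
\end{proof}

The filters $\Phi_a$, $a\in Y$, are $\K$-small if $X$ is locally compact and metrizable. They are $\K_\w$-small if $X$ is a $k_\w$-sum. The next lemma deals with blocks.

\begin{lemma}\label{l:block}
Let $\eta$ be a bracket word.
\begin{enumerate}
\item[\textup{1)}] If $X$ is locally compact and metrizable and $\Phi_\eta$ is $\K$-stable, then $\Phi_{[\eta]}$ is $\K$-stable.
\item[\textup{2)}] If $X$ is a $k_\w$-sum with $l(X)<\bb$ and $\Phi_\eta$ is $\K_\w$-stable, then $\Phi_{[\eta]}$ is $\K_\w$-stable.
\item[\textup{3)}] If $X$ is a $k_\w$-sum with $l(X')<\bb$, then $\Phi_{[\,]}$ is $\K_\w$-stable.
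\end{enumerate}
\end{lemma}

\begin{proof}
1. Each filter $\Phi_y\Phi_\eta\Phi_{y^{-1}}$ is $\K$-stable at $e$ by Lemma~\ref{l:prod}. So their intersection is $\K$-stable by Lemma~\ref{l:meet}.

2. Let $A$ be a non-empty compact subset of a clopen cosmic $k_\w$-subspace $M\subset Y$. We claim that the filter
$$\Psi_A=\bigcap_{y\in A}\Phi_y\Phi_\eta\Phi_{y^{-1}}$$
is $\K_\w$-stable at $e$. Given $L,K,W$ as in the definition, consider the $k$-open set
$$W'=\{(u,y,z,f)\in(L\times M^2)\times F(X):(u,yfz^{-1})\in W\}.$$
It contains $K\times\Delta_A\times\{e\}$, where $\Delta_A=\{(y,y):y\in A\}$. Since $\Phi_\eta$ is stable and the sets $K$ and $\Delta_A$ are compact, there are open sets $U\supset K$ in $L$ and $N\supset\Delta_A$ in $M^2$, and a set $B\in\Phi_\eta$, with $U\times N\times B\subset W'$. The set
$$B'=\{yfz^{-1}:(y,z)\in N,\ f\in B\}$$
belongs to $\Psi_A$, and $U\times B'\subset W$. This proves the claim.

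The space $Y$ is the union of at most $l(X)$ such compact sets $A$. So $\Phi_{[\eta]}$ is the intersection of fewer than $\bb$ filters $\Psi_A$, and Lemma~\ref{l:meet} applies.

3. The set $Y'$ is the union of at most $l(X')$ compact sets $A$ as above. By (\ref{eq:simple}), $\Phi_{[\,]}$ is the intersection of the corresponding filters $\Psi_A$ for $\eta=\emptyset$. We conclude as in the second statement.
\end{proof}

Now we can prove the main result of this section.

\begin{theorem}\label{t:pos}
The space $F_n(X)$ is a $k$-space in each of the following cases:
\begin{enumerate}
\item[\textup{1)}] $n\le 2$, and $X$ is metrizable or a $k_\w$-sum;
\item[\textup{2)}] $n\le3$, and $X$ is locally compact and metrizable, or a $k_\w$-sum with $l(X')<\bb$;
\item[\textup{3)}] $n\le 4$, and $X$ is metrizable with compact $X'$, or a $k_\w$-sum with Lindel\"of $X'$;
\item[\textup{4)}] $n\le 5$, and $X$ is locally compact and metrizable with separable $X'$;
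\item[\textup{5)}] $n\le 7$, and $X$ is locally compact and metrizable with compact $X'$, or a $k_\w$-sum with Lindel\"of $X'$ and $l(X)<\bb$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:good}, it suffices to check that each scheme $\theta$ of length $\le n$ is good. In the cases (2) and (5) we put $\LL=\K$ for the first alternative and $\LL=\K_\w$ for the second one.
\smallskip

1. A scheme of length $\le2$ either has no blocks or is equal to $[\,]$. Apply Lemma~\ref{l:flat}(1) and (\ref{eq:bracket}).
\smallskip

2. A scheme of length $\le3$ has at most one block, and this block is simple. The filter $\Phi_{[\,]}$ is $\LL$-stable by Lemma~\ref{l:block}(1,3), and the filters of letters are $\LL$-small. By Lemma~\ref{l:prod}, $\Phi_\theta$ is $\LL$-stable.
\smallskip

3. All flat schemes are good by Lemma~\ref{l:flat}(2,3). The only non-flat scheme of length $\le4$ is $[[\,]]$. It is good by (\ref{eq:bracket}), since the schemes $y[\,]y^{-1}$ are flat.
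\smallskip

4. Here $X$ is a $k_\w$-sum with Lindel\"of $X'$, so all flat schemes are good by Lemma~\ref{l:flat}(3). A non-flat scheme of length $\le5$ has the form $[[\,]]$, $a[[\,]]$ or $[[\,]]a$ with $a\in Y$. Applying Lemma~\ref{l:block}(1) twice, we see that $\Phi_{[[\,]]}$ is $\K$-stable. By Lemma~\ref{l:prod}, so is $\Phi_\theta$.
\smallskip

5. We first observe that $\Phi_{[\,]}$ is $\LL$-small. In the first alternative $Y'$ has a compact neighborhood $M$ in $Y$, and by (\ref{eq:simple}) the compact metrizable set $MM^{-1}$ belongs to $\Phi_{[\,]}$. In the second alternative $X'$ lies in a clopen cosmic $k_\w$-subspace $C\subset X$. The subgroup generated by $C$ belongs to $\Phi_{[\,]}$, and it is a cosmic $k_\w$-space by (F4).

Now we show by induction on $|\theta|\le7$ that $\Phi_\theta$ is $\LL$-stable. Two nested blocks need at least $8$ symbols, so at most one factor of $\theta$ is a nested block. All the other factors are letters or simple blocks, and their filters are $\LL$-small. If $\theta$ has a nested factor $[\eta]$, then $\Phi_\eta$ is $\LL$-stable by the inductive assumption, and $\Phi_{[\eta]}$ is $\LL$-stable by Lemma~\ref{l:block}(1,2). Thus $\Phi_\theta$ is obtained from an $\LL$-stable filter, namely $\Phi_{[\eta]}$ or $\Phi_\emptyset$, by successive left and right multiplications by $\LL$-small filters. Lemma~\ref{l:prod} completes the induction.
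\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:sum}]
For a discrete space $X$ the group $F(X)$ is discrete and all conditions hold. So we assume that $X$ is not discrete.

The implication $(1)\Ra(2)$ holds because the domain of $i_n$ is sequential. The implications $(2)\Ra(3)\Ra(4)\Ra(5)\Ra(6)$ are contained in (\ref{eq:chain}).
\smallskip

$(3)\Ra(1)$ Let $A\subset F_n(X)$ be a set with closed preimage under $i_n$, and let $K\subset F_n(X)$ be compact. By (F3), $K\subset i_n(P)$ for some compact set $P$. The set $A\cap i_n(P)=i_n(P\cap i_n^{-1}(A))$ is compact, so $A\cap K$ is closed. Since $F_n(X)$ is a $k$-space, $A$ is closed.
\smallskip

$(7)\Ra(3)$ and $(7')\Ra(3)$ For $n\le7$ these implications follow from Theorem~\ref{t:pos}. Here we use that a locally compact metrizable space $X$ is a $k_\w$-sum with $l(X)=w(X)$. For $n\ge8$ the space $X$ is a cosmic $k_\w$-space, and $F_n(X)$ is closed in the $k_\w$-space $F(X)$.
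\smallskip

$(6)\Ra(7)$ Let $X$ be metrizable and assume that (7) fails. We indicate which case of Theorem~\ref{t:neg} yields a strong $\Fin$-fan in $F_n(X)$.
\begin{itemize}
\item For $n=3$ it is the case (1).
\item For $n=4$ the set $X'$ is not compact, and either $X$ is not locally compact or $X'$ is not separable. So the case (1) or (3) applies.
\item For $n\ge5$ the case (4) or (3) applies unless $X$ is locally compact with separable $X'$. This settles $n=5$.
\item If $X$ is locally compact with separable $X'$ and $n\in\{6,7\}$, then $X'$ is not compact and $w(X)\ge\bb$. So the case (6) applies.
\item If $X$ is locally compact and $n\ge8$, then $X$ is not separable. So the case (7) applies.
\end{itemize}
\smallskip

$(6)\Ra(7')$ Let $X$ be a non-metrizable $k_\w$-sum and assume that (7$'$) fails. Then Theorem~\ref{t:neg} applies: use its case (2) for $n=3$, its case (3) for $n=4$, its case (3) or (5) for $5\le n\le7$, and its case (7) for $n\ge8$.
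\end{proof}

For Corollary~\ref{c:kstar} we need two more notions from \cite[Ch.~4]{Ba}. An {\em $\ddot S^\lambda$-fan} is a fan of $\lambda$ non-trivial convergent sequences whose limits lie in one compact metrizable set. A {\em $D_\w$-cofan} is a sequence of countably infinite sets that converges to a point and each member of which has finite intersection with every compact set. The following statements are special cases of results of \cite[Ch.~4, \S\S1, 3, 4]{Ba}.
\begin{itemize}
\item[(i)] A non-metrizable $k^*$-metrizable $k$-space contains an $\ddot S^\w$-fan.
\item[(ii)] The square of a space $X$ contains a $\Fin$-fan if $X$ contains an $\ddot S^{\w_1}$-fan, or if $X$ contains both an $\ddot S^\w$-fan and a $D_\w$-cofan.
\item[(iii)] A paracompact $k^*$-metrizable $k$-space that contains no $D_\w$-cofan and no $\ddot S^{\w_1}$-fan is a $k_\w$-sum.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{c:kstar}]
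In view of Theorems~\ref{t:main} and \ref{t:sum}, it suffices to show that $X$ is metrizable or a $k_\w$-sum whenever $F_n(X)$ is a $k$-space for some $n\ge2$. By (F1), the spaces $X$ and $X^2$ are then $k$-spaces, so $X^2$ contains no $\Fin$-fan. If $X$ is not metrizable, then by (i) and (ii) it contains no $D_\w$-cofan and no $\ddot S^{\w_1}$-fan. By (iii), $X$ is a $k_\w$-sum.
\end{proof}

\section{Summary}

For a metrizable space $X$ let $n(X)$ be the supremum of the numbers $n$ such that $F_n(X)$ is a $k$-space. By Theorem~\ref{t:main}, the possible values of $n(X)$ are $2,3,4,5,7$ and $\infty$; the value $6$ never occurs. The table below shows that all these values are attained.

In the table $D_\kappa$ is the discrete space of cardinality $\kappa$, and
$$M=\{(0,0)\}\cup\{(\tfrac1i,\tfrac1{ij}):i,j\in\IN\}\subset\IR^2$$
is the metric fan. The last column shows the scheme responsible for the strong $\Fin$-fan in $F_{n(X)+1}(X)$.

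$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|}
\hline
X & n(X) & \mbox{scheme}\\
\hline
\mathbb Q & 2 & a[\,]\\
\IR\times D_\kappa,\ \ \kappa\ge\w_1 & 3 & [\,][\,]\\
M & 4 & a[[\,]]\\
\IR\oplus D_\kappa,\ \ \kappa\ge\bb & 5 & [\,][[\,]]\\
\IR\oplus D_\kappa,\ \ \w_1\le\kappa<\bb & 7 & [[\,]][[\,]]\\
{[0,1]}\oplus D_\kappa,\ \ \kappa\ge\w_1 & 7 & [[\,]][[\,]]\\
\IR & \infty & \mbox{none}\\
\hline
\end{array}
$$

\end{document}
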